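\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,bm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\kk}{\bm{k}}

\begin{document}

\title{Exact symmetric geometric discord of two qubits\\
and its stable transitions in quantum dots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the symmetric geometric discord of an arbitrary two-qubit
state. It is given by a $4\times4$ singular value problem with one free
parameter and, equivalently, by a convex minimization over three
parameters. We deduce the conjectured optimality of symmetric measurements
for symmetric states, and we prove that no general formula in radicals
exists. For maximally entangled quantum dot qubits dephased by phonons, we
obtain the whole evolution in closed form, including the biexcitonic shift.
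The curve previously surmised to be smooth has two kinks in every late
period of the biexcitonic oscillation. These transitions persist for an
open set of initial states.
\end{abstract}

\maketitle

What can be learned about the decay of quantum correlations depends on
which of their measures can be evaluated. Two-qubit entanglement is known
in closed form \cite{wootters98}. The quantum discord
\cite{ollivier01,henderson01,modi12}, which also detects correlations in
separable states, is harder. Its geometric versions have been solved when
only one of the qubits is measured \cite{dakic10,lugiewicz19}. For two
qubits that play the same physical role, however, the natural quantity is
the symmetric geometric discord, the squared Hilbert-Schmidt distance to
the states that are diagonal in a product of local bases.

This quantity involves a nonconvex optimization over two Bloch spheres.
Shi, Jiang, and Du eliminated one of the spheres \cite{shi11}, and the
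general procedure of Ref.~\cite{xiao16} likewise ends in a maximization
over two angles. Explicit values are known for special classes, notably
X-states \cite{shi11,qiang14,zhang19}. Miranowicz \textit{et al.}
\cite{miranowicz12} constructed upper bounds and an iteration that refines
them. They also argued that a general analytical formula is unlikely to
exist, and conjectured that a state symmetric under the exchange of the
qubits always has a symmetric optimal measurement. Roszak, Mazurek, and
Horodecki \cite{roszak13} applied the lower and upper bounds to excitonic
quantum dot (QD) qubits coupled to phonons (see also
Ref.~\cite{krzywda16}). They found that a biexcitonic shift separates the
two bounds and makes them irregular, and surmised that the true discord is
then a smooth function of time.

In this paper we replace the bounds by two exact expressions that hold for
every two-qubit state, and hence for the QD evolution of every initial
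state. One contains a single real parameter, and the other is a small
semidefinite program. We use them to prove the conjecture of
Ref.~\cite{miranowicz12} and to show that the remaining optimization cannot
be replaced by a formula in radicals. We then solve the evolution studied
in Ref.~\cite{roszak13} explicitly. It is not smooth, and its kinks cannot
be removed by small changes of the initial state or of the dynamics.

We use the model of Ref.~\cite{roszak13}. Two dots lie a distance $d>0$
apart on the $z$ axis, and each is either empty, $|0\rangle$, or holds an
exciton, $|1\rangle$. With $N_j$ the exciton number in dot $j$ and
$\hbar=1$,
\begin{align}
H={}&\epsilon_1N_1+\epsilon_2N_2+\Delta\epsilon N_1N_2
+\sum_{\kk}\omega_{\kk}b_{\kk}^\dag b_{\kk}\nonumber\\
&+\sum_{j,\kk}N_jf_{\kk}^{(j)}(b_{\kk}^\dag+b_{-\kk}).
\end{align}
The phonons are acoustic, $\omega_{\kk}\propto k$, and the couplings are
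$f_{\kk}^{(1,2)}=f_{\kk}e^{\pm ik_zd/2}$, where $f_{\kk}$ is proportional
to $\sqrt{k}$ times a Gaussian form factor. Initially the phonons are
thermal, with occupations $\bar n_{\kk}$, and uncorrelated with the dots.

The reduced dynamics is known exactly \cite{roszak06,roszak13}. Label
$|00\rangle,|01\rangle,|10\rangle,|11\rangle$ by $0,1,2,3$. The populations
are constant, while $\rho_{03}$ is multiplied by $p$, $\rho_{12}$ by $q$,
and $\rho_{01},\rho_{02},\rho_{13},\rho_{23}$ by $g=(pq)^{1/4}$. Up to
local unitaries, which do not affect the discord, the only other change is
the rotation $\diag(e^{i\Phi/2},1,1,e^{i\Phi/2})$. Here
\begin{subequations}\label{dyn}
\begin{align}
\ln p&=-4\sum_{\kk}W_{\kk}(t)\cos^2(k_zd/2),\\
\ln q&=-4\sum_{\kk}W_{\kk}(t)\sin^2(k_zd/2),\\
\Phi&=-\Delta E\,t-2\sum_{\kk}|g_{\kk}|^2\cos(k_zd)\sin\omega_{\kk}t,
\end{align}
\end{subequations}
with $g_{\kk}=f_{\kk}/\omega_{\kk}$,
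$W_{\kk}=|g_{\kk}|^2(2\bar n_{\kk}+1)(1-\cos\omega_{\kk}t)$, and the
renormalized biexcitonic shift
$\Delta E=\Delta\epsilon-2\sum_{\kk}\omega_{\kk}|g_{\kk}|^2\cos k_zd$.
(The sign of the transient term in $\Phi$ is fixed by
$\dot\Phi(0)=-\Delta\epsilon$ and plays no role below.) For a continuum of
modes, the weight $|g_{\kk}|^2(2\bar n_{\kk}+1)(1+\omega_{\kk})$ is
integrable. By the Riemann-Lebesgue lemma, $p$ and $q$ then tend to
constants in $(0,1)$ as $t\to\infty$, $\Phi+\Delta E\,t$ tends to zero, and
the time derivatives of all three tend to zero.

To define the discord, let $x_i=\Tr[\rho(\sigma_i\otimes\unit)]$,
$y_i=\Tr[\rho(\unit\otimes\sigma_i)]$, and
$T_{ij}=\Tr[\rho(\sigma_i\otimes\sigma_j)]$. Measuring the qubits along
unit vectors $m$ and $n$ lowers the purity by $[S-u(m,n)]/4$, where
\begin{align}
S&=|x|^2+|y|^2+\Tr T^TT,\nonumber\\
u(m,n)&=(m\cdot x)^2+(n\cdot y)^2+(m^TTn)^2.
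\end{align}
The symmetric geometric discord equals the smallest such loss
\cite{miranowicz12},
\begin{equation}\label{def}
D_S=\tfrac14(S-F),\qquad F=\max_{m,n}u(m,n).
\end{equation}
The lower bound $D_S'$ used in Ref.~\cite{roszak13} is the larger of the
two one-sided discords. For the first qubit this is $(\Tr K_x-k_x)/4$,
with $k_x$ the largest eigenvalue of $K_x=xx^T+TT^T$ \cite{dakic10}. The
upper bound $D_S''$ results from fixing $m$ to the corresponding
eigenvector and optimizing $n$, or from the same steps with the qubits
exchanged, whichever is better \cite{miranowicz12}.

Our main result involves the $4\times4$ and $7\times4$ matrices
\begin{equation}
R(r)=\begin{pmatrix}r&y^T\\x&T\end{pmatrix},\qquad
Q(\Omega)=\begin{pmatrix}0&y^T\\x&T\\y&\Omega\end{pmatrix},
\end{equation}
where $r$ is real and $\Omega$ is a real antisymmetric $3\times3$ matrix.
Let $\|\cdot\|$ denote the largest singular value. \textit{For every
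two-qubit state,}
\begin{equation}\label{main}
F=\sup_{r}\left[\|R(r)\|^2-r^2\right]=\min_{\Omega}\|Q(\Omega)\|^2 .
\end{equation}
Thus each $r$ gives an upper bound on $D_S$, each $\Omega$ gives a lower
bound, and there is no gap between the two families. The second expression
minimizes the norm of an affine function of three variables. It is a
semidefinite program, and every local minimum is global.

To prove the first equality, write $\lambda(r)=\|R(r)\|^2-r^2$. We may
assume $F>0$, since otherwise $x$, $y$, and $T$ vanish. For given $m,n$ put
$\alpha=m\cdot x$, $\beta=n\cdot y$, $w=m^TTn$, and let $s_1\ge s_2$ be the
singular values of
\begin{equation}
R_{mn}(r)=\begin{pmatrix}r&\beta\\ \alpha&w\end{pmatrix}.
\end{equation}
Every unit vector in $\mathbb{R}^4$ has the form
$(\cos\vartheta,m\sin\vartheta)$, so $\|R(r)\|=\max_{m,n}s_1$. Since
$s_1^2+s_2^2=r^2+u(m,n)$, we obtain
\begin{equation}\label{lam}
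\lambda(r)=\max_{m,n}\left[u(m,n)-s_2^2\right]\le F.
\end{equation}
Now choose $m,n$ with $u(m,n)=F$. From $s_1s_2=|rw-\alpha\beta|$ and
$s_1^2\ge(r^2+F)/2$ it follows that
\begin{equation}\label{gap}
0\le F-\lambda(r)\le\frac{2(rw-\alpha\beta)^2}{r^2+F}.
\end{equation}
If $w\ne0$, the right side vanishes at $r=\alpha\beta/w$. If $w=0$, it
tends to zero as $r\to\infty$. In both cases $\sup_r\lambda(r)=F$.

For the second equality, introduce the $3\times4$ matrices $J=(0,\unit)$
and $C=(y,\Omega)$, and let $R_0=R(0)$. Direct multiplication gives
\begin{equation}\label{expand}
R(r)^TR(r)-r^2\unit=R_0^TR_0+rY-r^2J^TJ,
\end{equation}
where $Y=\left(\begin{smallmatrix}0&y^T\\y&0\end{smallmatrix}\right)$.
Because $\Omega$ is antisymmetric,
\begin{equation}\label{lin}
J^TC+C^TJ=Y.
\end{equation}
Conversely, every real $3\times4$ solution $C$ of Eq.~(\ref{lin}) has the
form $(y,\Omega)$ with $\Omega$ antisymmetric. As $Q^TQ=R_0^TR_0+C^TC$, the
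right side of Eq.~(\ref{expand}) equals $Q^TQ-(rJ-C)^T(rJ-C)$. Hence
$\lambda(r)\le\|Q(\Omega)\|^2$ for all $r$ and $\Omega$, and
$F\le\|Q(\Omega)\|^2$.

To find an $\Omega$ that attains $F$, we use the factorization theorem
behind the Kalman-Yakubovich-Popov lemma \cite{choi80,hanselka17}: a real
symmetric matrix polynomial $M(r)$ that is positive semidefinite for all
real $r$ equals $G(r)^TG(r)$ for some real, possibly rectangular, matrix
polynomial $G$. By Eq.~(\ref{lam}) the theorem applies to
\begin{align}
M(r)&=(F+r^2)\unit-R(r)^TR(r)\nonumber\\
&=F\unit-R_0^TR_0-rY+r^2J^TJ.
\end{align}
The diagonal entries of $M$ have degree at most two, so $G=rG_1-G_0$. The
quadratic terms give $G_1^TG_1=J^TJ$, which means that the first column of
$G_1$ vanishes and the other three are orthonormal. After multiplying $G$
on the left by an orthogonal matrix, we may take $G_1$ to be $J$ followed
by zero rows. Let $C$ consist of the first three rows of $G_0$. The linear
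terms give Eq.~(\ref{lin}), so $C=(y,\Omega)$ with $\Omega$ antisymmetric.
The constant terms give $F\unit-R_0^TR_0=G_0^TG_0\ge C^TC$, that is,
$\|Q(\Omega)\|^2\le F$. This completes the proof of Eq.~(\ref{main}).

The search over $r$ has an error bound that is uniform over all states.
Let $\ell=\max(|x|,|y|)$, so that $\ell^2\le F$. If $\ell=0$, then $r=0$ is
exact. Otherwise put $r=\ell\tan\phi$. The right side of Eq.~(\ref{gap}) is
then at most
\begin{equation}
2\Big(w\sin\phi-\frac{\alpha\beta}{\ell}\cos\phi\Big)^2
\le4\sin^2(\phi-\phi_0)
\end{equation}
for some $\phi_0\in[-\pi/2,\pi/2]$, because $|w|\le1$ and
$|\alpha\beta|/\ell\le1$. With the $L$ angles
$\phi_j=(j-\frac12)\pi/L-\pi/2$, $j=1,\dots,L$, we get
\begin{equation}\label{grid}
0\le\tfrac14\big[S-\max_j\lambda(\ell\tan\phi_j)\big]-D_S
\le\frac{\pi^2}{4L^2}.
\end{equation}
The measurement is obtained as well. If $m$ and $n$ point along the last
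three components of the leading left and right singular vectors of $R(r)$,
then $s_1=\|R(r)\|$ and so $u(m,n)\ge\lambda(r)$. (If these components
vanish, any direction will do.)

This settles the conjecture of Ref.~\cite{miranowicz12}, which was proved
there for semidefinite $T$. \textit{Every exchange-symmetric two-qubit
state has an optimal measurement with $m=n$.} Indeed, for such a state
$x=y$ and $T=T^T$, so $R(r)$ is symmetric and its leading left and right
singular vectors can be chosen equal up to a sign. Thus
$\lambda(r)\le\max_nu(n,n)$ for every $r$, and Eq.~(\ref{main}) gives
$F=\max_nu(n,n)$.

The proof of Eq.~(\ref{main}) holds for arbitrary real $x,y,T$, so it can
also be applied to $\sqrt\rho$. This is useful because the Hilbert-Schmidt
discord changes when an uncorrelated ancilla is attached \cite{piani12}.
The symmetric skew-information discord,
$D_I=1-\max\sum_{ij}\langle ij|\sqrt\rho|ij\rangle^2$ with the maximum over
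local bases, is free of this defect. It was evaluated for X-states and
block-diagonal states in Ref.~\cite{zhang19}. Since $D_I$ is
Eq.~(\ref{def}) with $x,y,T$ computed from $\sqrt\rho$, Eq.~(\ref{main})
gives it for all two-qubit states. The same is true of the squared
Hellinger distance $\min\Tr(\sqrt\rho-\sqrt{\rho_{\rm cl}})^2$ to the states
$\rho_{\rm cl}$ diagonal in a product of local bases. By the Cauchy-Schwarz
inequality it equals $2-2\sqrt{1-D_I}$, as in the one-sided case
\cite{roga16}.

One may ask whether the last parameter can be eliminated too. \textit{The
discord of the state with}
\begin{equation}\label{example}
x=y=\tfrac17(1,1,1)^T,\qquad T=\tfrac17\diag(0,1,2)
\end{equation}
\textit{is not expressible in radicals over the rationals.} This excludes
any general formula built from the matrix elements and rational constants
by arithmetic, extraction of roots, and case distinctions. Formulas that
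use eigenvalues of matrices up to size four, such as those for $D_S'$ and
$D_S''$, are of this kind.

Equation~(\ref{example}) defines a state because
$\|4\rho-\unit\|\le(2\sqrt3+3)/7<1$. We drop the factors $1/7$, so that
$D_S=(11-F)/196$. The choice $m=n=x/\sqrt3$ gives $u=7$, whereas $w=0$
implies $u\le6$. The supremum over $r$ is therefore attained. The matrix
$R(r)$ is symmetric, and its eigenvalue equation shows that $s$ is an
eigenvalue exactly when $s\ne0,1,2$ and $r=s-v(s)$, where $v=\Pi'/\Pi$ and
$\Pi=s(s-1)(s-2)$. Consequently $F$ is the maximum of
\begin{equation}
\Lambda(s)=s^2-[s-v(s)]^2=\frac{\Pi'(2s\Pi-\Pi')}{\Pi^2},
\end{equation}
attained at some $s_*$. Differentiation gives $\Lambda'=-2P/\Pi^3$, so
$s_*$ is a root of
\begin{align}
P={}&3s^7-26s^6+90s^5-166s^4\nonumber\\
&+180s^3-120s^2+48s-8\nonumber\\
={}&3z^7-5z^6-3z^5-z^4+z^3-3z^2-z+1,
\end{align}
where $z=s-1$.

Modulo $3$, $P$ becomes $s^6+2s^4+1$. The cubic $\zeta^3+2\zeta^2+1$ has no
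root in $\mathbb{F}_3$. Its roots in $\mathbb{F}_{27}$ have norm
$\zeta^{13}=-1$ and so are not squares there. The sextic is therefore
irreducible over $\mathbb{F}_3$, and $P$ is either irreducible over
$\mathbb{Q}$ or has a rational root. At the only candidates,
$z=1,-1,\frac13,-\frac13$, it takes the values
$-8,-8,\frac{248}{729},\frac{696}{729}$. Hence $P$ is irreducible.

By a theorem of Galois \cite{cox}, if an irreducible polynomial of prime
degree is solvable in radicals, any two of its roots generate the splitting
field. Two real roots then force all roots to be real. Now $P$ has at least
two real roots, as its values at $s=0,1,2$ are $-8,1,-8$. Its roots are not
all real, since the coefficients $c_j$ of $z^j$ satisfy
$c_3^2=1<3=c_2c_4$, contrary to Newton's inequalities. So $s_*$ is not
expressible in radicals. Finally, $F=\Lambda(s_*)$ is irrational, for
otherwise $s_*$ would be a root of $\Pi'(2s\Pi-\Pi')-F\Pi^2$, a rational
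polynomial of degree at most six with constant term $-4$. Since seven is
prime, $\mathbb{Q}(F)=\mathbb{Q}(s_*)$, and the claim follows.

We now return to the dots. Equations (\ref{dyn}) and (\ref{main}) determine
$D_S(t)$ for any initial state. The result is elementary for
\begin{align}\label{ini}
|\psi\rangle={}&\sqrt a\,|00\rangle+\sqrt b\,e^{i\varphi_1}|10\rangle
+\sqrt b\,e^{i\varphi_2}|01\rangle\nonumber\\
&+\sqrt a\,e^{i(\varphi_1+\varphi_2+\chi)}|11\rangle,
\end{align}
with $2a+2b=1$ and $ab>0$. For $\chi=\pi$ these are the maximally entangled
states of Ref.~\cite{roszak13}, whose curves with a biexcitonic shift
correspond to $a=b=1/4$. For $\chi=0$ and $a=b$ they are product states.
Define $\theta=(\chi+\Phi)/2$ and
\begin{align}
\gamma&=4g\sqrt{ab},&\mu&=a(1-p)-b(1-q),\nonumber\\
\kappa&=2ap+2bq,&\nu&=b(1+q)-a(1+p).
\end{align}
After local phases are removed, the coherences are $\rho_{03}=ap$,
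$\rho_{12}=bq$, and
$\rho_{01}=\rho_{02}=\rho_{31}=\rho_{32}=\gamma e^{i\theta}/4$. Hence
$x=y=(x_1,0,0)^T$ with $x_1=\gamma\cos\theta$, and $T=\kappa\oplus B$ with
\begin{equation}
B=\begin{pmatrix}\mu+\nu&-\gamma\sin\theta\\
-\gamma\sin\theta&\mu-\nu\end{pmatrix}.
\end{equation}
We have $S=\kappa^2+2(\gamma^2+\mu^2+\nu^2)$, independently of $\theta$,
and
\begin{equation}
\tau=\|B\|=|\mu|+h,\qquad h=\sqrt{\nu^2+\gamma^2\sin^2\theta}.
\end{equation}
The matrix $Q(0)^TQ(0)$ is the direct sum of $B^2$ and a block with
eigenvalues $x_1^2$ and $\kappa^2+2x_1^2$. Thus
$F\le\max(\kappa^2+2x_1^2,\tau^2)$. The first value is reached by measuring
both qubits along the first axis, and the second by measuring along the
leading singular vectors of $B$. At all times, therefore,
\begin{gather}
D_S=\min(D_1,D_2),\nonumber\\
D_1=\tfrac12(\mu^2+h^2),\qquad D_2=\tfrac14(S-\tau^2).\label{closed}
\end{gather}
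Although all its coherences are nonzero, the state commutes with
$\sigma_1\otimes\sigma_1$. It is thus an X-state in a rotated basis, and
Eq.~(\ref{closed}) can also be obtained from the known solution for that
class \cite{shi11,zhang19}.

We can now see where the bounds fail. For $\tau^2<\kappa^2+x_1^2$ the
leading eigenvector of $K_x$ is the first axis, and both bounds equal
$D_1$. For $\tau^2>\kappa^2+x_1^2$ it is orthogonal to that axis, which
gives $D_S'=D_2-x_1^2/4$ and $D_S''=D_2$. The true discord changes branch
only at $\tau^2=\kappa^2+2x_1^2$, and between the two thresholds it lies
strictly between the bounds. The irregularities of the bounds at the first
threshold are artifacts, as suggested in Ref.~\cite{roszak13}. The second
threshold, however, is a real transition, which neither bound shows.

To prove that it is crossed, fix $p,q\in(0,1)$ and vary $\theta$. Then
$D_1$ increases and $D_2$ decreases strictly with $\sin^2\theta$. At
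$\sin^2\theta=1$ we have $x_1=0$. Using $\kappa<2a+2b$ and
$\gamma^2=16ab\sqrt{pq}$, we find there
\begin{align}
\det(\kappa\unit-B)&=4ap(\kappa-2a+2b)-\gamma^2\nonumber\\
&<16ab(p-\sqrt{pq}),\nonumber\\
\det(\kappa\unit+B)&=4bq(\kappa+2a-2b)-\gamma^2\nonumber\\
&<16ab(q-\sqrt{pq}).
\end{align}
At least one determinant is negative, so $\tau>\kappa$ and $D_2<D_1$. At
$\sin\theta=0$ we have $\tau=2\max(|bq-ap|,|a-b|)$. Since
$2|bq-ap|<\kappa$, the opposite order $D_1<D_2$ holds there exactly when
\begin{equation}\label{cond}
4(a-b)^2<\kappa^2+2\gamma^2 .
\end{equation}
For $a=b$ this is satisfied at every temperature and distance. Under
condition (\ref{cond}) the branches cross at a unique
$\theta_c\in(0,\pi/2)$. Solving $D_1=D_2$ for $h$ gives
\begin{equation}\label{peak}
h_c=\frac{\sqrt{3S-8\mu^2}-|\mu|}{3},\qquad
D_S^{\max}=\frac{\mu^2+h_c^2}{2}.
\end{equation}
The crossing is the maximum of the discord over the nonlocal phase.

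This also quantifies the phase-induced enhancement noticed in
Ref.~\cite{roszak13}. For instance, for distant dots ($p=q=g^2$) and $a=b$,
\begin{equation}
D_S=\tfrac14g^2\min\left(2\sin^2\theta,\;2+g^2-\sin^2\theta\right).
\end{equation}
The maximum lies at $\sin^2\theta_c=(2+g^2)/3$. It exceeds the value for
$\chi=\pi$ and $\Delta E=0$ by exactly $g^2(1-g^2)/12$.

Now let $\Delta E\ne0$, and suppose that Eq.~(\ref{cond}) holds for the
long-time values of $p$ and $q$. These values, together with
$\theta=(\chi-\Delta E\,t)/2$, define a periodic trajectory
$\rho_\infty(t)$. It meets $\sin^2\theta=\sin^2\theta_c$ twice in each
interval of length $2\pi/|\Delta E|$. At such a time $t_c$ the slopes
$\dot D_1$ and $\dot D_2$ are nonzero and of opposite signs, and the slope
of the discord drops by
\begin{equation}\label{jump}
|\dot D_1-\dot D_2|=\frac{\gamma^2}{8}\Big(3+\frac{|\mu|}{h_c}\Big)
|\Delta E\sin2\theta_c|.
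\end{equation}

It remains to pass from $\rho_\infty$ to the actual evolution. This needs
an argument, because sudden changes of discord are often tied to level
crossings \cite{yu13,lim13}, which a perturbation can turn into avoided
crossings. For the entropic discord they have even been conjectured to
occur almost never \cite{pinto13}. Here the opposite holds. \textit{There
exist $\delta,\varepsilon>0$ such that, if a continuously differentiable
trajectory of two-qubit states and its derivative are within $\varepsilon$
of $\rho_\infty$ and $\dot\rho_\infty$ for $|t-t_c|\le\delta$, then its
discord has a nondifferentiable maximum in this interval.} No symmetry of
the perturbed trajectory is assumed.

For the proof, put $\xi=(m_1^2+n_1^2)/2$. Along $\rho_\infty$ we have
$|m^TTn|\le\kappa|m_1n_1|+\tau[(1-m_1^2)(1-n_1^2)]^{1/2}$, and the
inequality of arithmetic and geometric means gives
\begin{equation}\label{convex}
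u(m,n)\le2x_1^2\xi+[\kappa\xi+\tau(1-\xi)]^2 .
\end{equation}
At $t_c$ we have $\tau^2=\kappa^2+2x_1^2>\kappa^2$. The right side is then
strictly convex in $\xi$ and equals $F$ at $\xi=0$ and $\xi=1$. The optimal
measurements therefore form two disjoint, nonempty compact sets: $O_1$,
with $\xi=1$, and $O_2$, with $\xi=0$. Let $\mathcal{D}(m,n,t)=(S-u)/4$.
For a fixed pair in $O_j$, Eq.~(\ref{convex}) gives
$\mathcal{D}\ge D_j(t)$ at all times, with equality at $t_c$. Hence
$\partial_t\mathcal{D}=\dot D_j$ on all of $O_j$ at $t_c$.

By continuity and compactness we can choose disjoint compact neighborhoods
$V_j$ of $O_j$ and numbers $\delta,\eta>0$ such that two properties hold
for $|t-t_c|\le\delta$. First, $\partial_t\mathcal{D}\ge2\eta$ on one
neighborhood and $\partial_t\mathcal{D}\le-2\eta$ on the other. Second,
outside $V_1\cup V_2$ the function $\mathcal{D}$ exceeds $D_S(t)$ by a
fixed positive margin. Since $\mathcal{D}$ is quadratic in $\rho$, the
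perturbation changes $\mathcal{D}$ and $\partial_t\mathcal{D}$ uniformly by
$O(\varepsilon)$. For small $\varepsilon$, the perturbed discord is thus
the smaller of the minima over $V_1$ and over $V_2$. All difference
quotients in time are at least $\eta$ for one of these minima and at most
$-\eta$ for the other. The two differ by $O(\varepsilon)$ at $t_c$, so they
cross exactly once, within $O(\varepsilon)$ of $t_c$. The discord rises at
a rate of at least $\eta$ before that time and falls at a rate of at least
$\eta$ after it, which proves the statement.

By periodicity, one pair $\delta,\varepsilon$ serves for all $t_c$. The
remarks after Eq.~(\ref{dyn}) show that $\rho(t)-\rho_\infty(t)$ and its
derivative tend to zero. The exact discord therefore has a kink near every
sufficiently late $t_c$. This applies in particular to $a=b=1/4$ and
$\chi=\pi$, at any temperature, any distance, and any $\Delta E\ne0$, and
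so disproves the smoothness surmised in Ref.~\cite{roszak13}. Moreover, the
evolution multiplies the matrix elements by bounded functions with bounded
derivatives. A small change of the initial state is thus a uniformly small
perturbation of the trajectory, and the kinks occur for all initial states,
pure or mixed, in a neighborhood of the state (\ref{ini}).

We have reduced the symmetric geometric discord of any two-qubit state to a
one-parameter singular value problem and to a convex program with the same
value. The same expressions give the symmetric skew-information and
Hellinger discords. They imply that symmetric states have symmetric optimal
measurements and that no general formula in radicals exists. For QD qubits
they fix the evolution where only bounds were available. Once the phonon
transient has passed, and provided that condition (\ref{cond}) holds, the
biexcitonic oscillation drives the discord through two sharp maxima per
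period, at which the optimal measurement jumps. These transitions occur for
a set of initial states of nonzero volume, so they do not require fine
tuning of the prepared state.

\end{document}
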